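\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\jj}{\mathfrak{j}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ev}{ev}

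\title[Tautological classes and the central charge]
{Tautological Gromov--Witten classes of weighted hypersurfaces
via the Landau--Ginzburg central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35, 14H10}

\begin{document}

\begin{abstract}
Levine and Pandharipande conjectured that Gromov--Witten classes lie in the
tautological cohomology of the moduli space of curves. We prove this, in all
genera and for all insertions, for the orbifold hypersurface of a Fermat
Landau--Ginzburg pair in at least five variables which has central charge at
least three and no relevant sectors. We then prove it for every
Landau--Ginzburg pair whose hypersurface is a manifold. The conjecture for
arbitrary pairs remains open.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A Landau--Ginzburg (LG) pair $(Q,G)$ determines two cohomological field
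theories: the FJRW theory of the singularity, and the Gromov--Witten (GW)
theory of a hypersurface $Z(Q)$ in a toric stack $\PP(G)$. For Fermat pairs
of Calabi--Yau type, Lee, Priddis and Shoemaker \cite{LPS} compared the two
in genus zero by relating each to a toric theory. Recent preprints treat the
quintic in all genera \cite{CCF,Qu}.

The GW classes of a toric target lie in the tautological ring
$RH^*(\Mbar_{h,n})$. In positive genus a hypersurface is no longer computed
by a twisted toric theory, and one may ask whether this property survives.
That is a case of the conjecture of Levine and Pandharipande \cite{LP}, in
the form given in \cite{ABPZ}: \emph{all GW classes of a smooth projective
variety are tautological}. Tseng \cite{Ts2} asked the same question for
orbifolds.

The conjecture is known for toric varieties and stacks \cite{GP,Ts2}, for
curves \cite{Ja}, and for complete intersections in projective space
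\cite{ABPZ}. Maulik and Ranganathan \cite{MR} proved it for toric complete
intersections whose Newton polytopes have regular unimodular triangulations.
The last two results come from degenerating the target into elementary
pieces. The Newton polytope of a Fermat pair, however, can be any lattice
simplex, and need not have such a triangulation.

Our first theorem replaces the combinatorial hypothesis by a numerical one
which comes from the LG side. Let $Q$ have degree $d$ and weights
$c_1,\dots,c_N$, and put
\[
q=\sum_{j=1}^N \frac{c_j}{d},\qquad \hat c=N-2q .
\]
The number $\hat c$ is the central charge. For $g\in G$, let $N_g$ be the
number of coordinates fixed by $g$. We say that $(Q,G)$ has \emph{no
relevant sectors} if every $g\neq1$ with $N_g\ge2$ satisfies
\begin{equation}\label{e:norel}
\age(g)\ge1 \qquad\text{and}\qquad \age(g)+\tfrac12N_g-q\ge1 .
\end{equation}
The second expression is the degree of the FJRW states in the sector $g$.

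\begin{theorem}\label{t:A}
Let $(Q,G)$ be a Fermat pair with $N\ge5$, with $\hat c\ge3$, and with no
relevant sectors. Then all GW classes of the orbifold $Z(Q)$ are
tautological.
\end{theorem}

For $q\le 1$ this is a dimension count, so the content of the theorem is
the Fano case $q>1$. An example is the quotient of the Fermat quintic
fourfold by $\ZZ/5$ acting with weights $(0,0,1,2,3,4)$.

When $Z(Q)$ is a manifold, the cases left out by Theorem~\ref{t:A} can be
reached by degeneration. No numerical hypothesis is then needed.

\begin{theorem}\label{t:B}
Let $(Q,G)$ be any LG pair such that all stabilizers of $Z(Q)$ are trivial.
Then all GW classes of $Z(Q)$ are tautological.
\end{theorem}

In particular the conjecture holds for every quasi-smooth hypersurface in a
weighted projective space which avoids the orbifold locus.

The proof of Theorem~\ref{t:A} has two steps. First, localization on the
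deformation to the normal cone expresses a genus $h$ class with $m$
primitive insertions through classes of lower degree, unless the normal
bundle has degree at most $2h-2+m$ on the curve. Second, in the remaining
range the class has dimension at most $(3-\hat c)(h-1)$.

Both steps have precedents. The localization argument and the bound $2h-2$
are due to Fan and Lee \cite{FL}, for numerical invariants of manifolds.
Their method is known to allow primitive insertions under a degree bound;
see the introduction of \cite{ABPZ}. The dimension count is parallel to
that for the effective invariants of Chen, Janda and Ruan \cite{CJR}. We
carry out these steps for classes on $\Mbar_{h,n}$ and for orbifold targets.

These results fall short of the full conjecture, even for Fermat pairs.
Our method does not treat orbifolds which have relevant sectors or have
$\hat c<3$.

\subsection{Contents of the paper}
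Section~\ref{s:classes} defines the classes and collects the results that we
quote. Section~\ref{s:master} proves the localization relation. In
Section~\ref{s:charge} we deduce Theorem~\ref{t:A}, together with a
reconstruction statement. Section~\ref{s:degen} treats two families by
degeneration, and Section~\ref{s:proof} proves Theorem~\ref{t:B}.

\section{Gromov--Witten classes}\label{s:classes}

Cohomology has rational coefficients unless stated otherwise. The letter $h$
denotes a genus and $g$ a group element.

\subsection{Tautological targets}
The rings $RH^*(\Mbar_{h,n})\subset H^*(\Mbar_{h,n})$ form the smallest
system of unital subalgebras closed under pushforward by gluing and
forgetful maps. They are also closed under pullback by these maps. They
contain the $\psi$ classes, the Hodge classes $\lambda_i$, and the class of
a point. All cohomology of $\Mbar_{0,n}$ \cite{Ke} and of $\Mbar_{1,1}$ is
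tautological.

Let $\cX$ be a smooth proper Deligne--Mumford stack with projective coarse
space. For $2h-2+n>0$ and $\alpha_i\in H^*_{CR}(\cX)$, set
\[
\Omega^{\cX}_{h,\beta}(\alpha_1,\dots,\alpha_n)
=\st_*\Big(\prod_{i=1}^n\ev_i^*\alpha_i\cap
[\Mbar_{h,n}(\cX,\beta)]^{vir}\Big)\in H^*(\Mbar_{h,n}),
\]
where $\st$ stabilizes the coarse source curve \cite{AGV}. We index by
rational curve classes for orbifolds, and by integral curve classes in
statements about manifolds.

\begin{definition}
We call $\cX$ \emph{tautological} if all these classes lie in
$RH^*(\Mbar_{h,n})$.
\end{definition}

Let $\deg\alpha$ be half the real Chen--Ruan degree of $\alpha$. For
homogeneous insertions, the class above is Poincar\'e dual to a homology
class of real dimension $2\delta$, where
\begin{equation}\label{e:dim}
\delta=(3-\dim\cX)(h-1)+\int_\beta c_1(\cX)+\sum_{i=1}^n(1-\deg\alpha_i).
\end{equation}
It vanishes if $\delta<0$, and is a multiple of a point if $\delta=0$.

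We use the following results.

\begin{theorem}\label{t:known}
The following targets are tautological.
\begin{enumerate}
\item Smooth projective toric Deligne--Mumford stacks \cite{Ts2}.
\item Smooth projective curves \cite{Ja}, and smooth projective birationally
ruled surfaces \cite[Introduction]{ABPZ}.
\item A general hypersurface in a smooth projective toric variety, in a base
point free complete linear system whose polytope has a regular unimodular
triangulation \cite[Corollary~D]{MR}.
\item A smooth fiber of a flat morphism from a smooth projective variety to
a smooth curve, if the singular fibers are reduced simple normal crossings
divisors and all strata of one singular fiber are tautological
\cite[Theorem~C]{MR}.
\end{enumerate}
\end{theorem}

\subsection{Twisted classes}
Let $L$ be pulled back from an ample line bundle on the coarse space of
$\cX$. We call $\int_\beta c_1(L)$ the degree of $\beta$. Let $\pi$ be the
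universal curve and $f$ the universal map. A \emph{twisted class} is defined
like $\Omega^\cX_{h,\beta}$, with the integrand multiplied by a monomial in
the classes $\psi_i$, $\lambda_i$ and $\ch_k(R\pi_*f^*L^{\pm1})$.

\begin{lemma}\label{l:twisted}
A twisted class of degree $e$ is obtained from GW classes of degree at most
$e$ by taking linear combinations, multiplying by tautological classes, and
pushing forward by gluing and forgetful maps. The coefficients depend only
on the genus zero theory. In particular, if all GW classes of degree at most
$e$ are tautological, then so are all twisted classes of degree at most $e$.
\end{lemma}

\begin{proof}
This is standard. The Hodge classes are pulled back from $\Mbar_{h,n}$.

Grothendieck--Riemann--Roch \cite{FP,CG,Ts1} replaces a factor
$\ch_k(R\pi_*f^*L^{\pm1})$ by three kinds of terms: a descendant insertion
at a new untwisted marking, descendant insertions at the old markings, and
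terms supported at a node. Apply the splitting axiom to the last kind. The
other Chern characters pull back under the forgetful map, and split at a
node up to a class pulled back by evaluation. In every term the degrees add
up to $e$, and each factor has fewer Chern characters. A factor whose
$(h,n)$ is unstable is integrated out and contributes a genus zero
invariant. By induction only descendants remain.

Let $\bar\psi_i$ be the cotangent class pulled back from $\Mbar_{h,n}$. The
difference $\psi_i-\bar\psi_i$ is the virtual divisor of maps on which the
$i$th marking lies on a genus zero tail with no other marking \cite{KM}.
By the splitting axiom, a class containing $\psi_i^a$ is $\bar\psi_i$ times
a class containing $\psi_i^{a-1}$, plus a combination of classes of smaller
degree with no descendant at the $i$th marking. The coefficients are
two-point invariants of genus zero. A second induction removes the
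descendants.
\end{proof}

\subsection{LG pairs}
We follow the notation of \cite{LPS}. Let $Q$ be a quasi-homogeneous
polynomial on $\CC^N$ with an isolated critical point at the origin, with
$\gcd(c_1,\dots,c_N)=1$. Let $G$ be a finite group of diagonal symmetries of
$Q$ containing $\jj=(e^{2\pi ic_j/d})_j$. Let $\Gamma\subset(\CC^*)^N$ be
generated by $G$ and the one-parameter subgroup with weights $c_j$. Then
\[
\cY=\PP(G)=[(\CC^N\setminus0)/\Gamma].
\]
The polynomial $Q$ transforms by a character of $\Gamma$ with kernel $G$.
Let $L$ be the corresponding line bundle, and let $\cZ=Z(Q)\subset\cY$ be the
zero locus of the section $Q$. By adjunction,
\begin{equation}\label{e:c1}
\dim\cZ=N-2,\qquad c_1(\cZ)=(q-1)\,c_1(L).
\end{equation}

\begin{notation}
If $g\in G$ acts on $x_j$ by $e^{2\pi im_j}$ with $0\le m_j<1$, then
$\age(g)=\sum_j m_j$.
\end{notation}

Suppose now that $Q=\sum_jx_j^{d/c_j}$ is of Fermat type. An element of
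$\Gamma$ which fixes a coordinate fixes a monomial of $Q$, and so lies in
$G$. Thus all stabilizers act trivially on $L$, and $L$ is pulled back from
an ample line bundle on the coarse space.

The sectors $\cY_g$ of $\cY$ are indexed by the $g\in G$ with $N_g\ge1$.
The sectors of $\cZ$ are the Fermat hypersurfaces $\cZ_g\subset\cY_g$ with
$N_g\ge2$. The degree shift of $\cZ_g$ is $\age(g)$. By the Lefschetz
theorem, $H^*(\cZ_g)$ is spanned by \emph{ambient} classes, which are
restricted from $\cY_g$, and \emph{primitive} classes, which lie in
$H^{N_g-2}(\cZ_g)$. A primitive class $\alpha$ has
\begin{equation}\label{e:prim}
\deg\alpha=\age(g)+\tfrac12N_g-1 .
\end{equation}
For $N\ge5$ we have $H_2(\cZ)=\QQ$. We then label curve classes by their
degree $e\in\ZZ_{\ge0}$ with respect to $L$.

\section{The localization relation}\label{s:master}

Throughout this section $(Q,G)$ is a Fermat pair with $N\ge5$.

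\subsection{The master space}
Let $\cW$ be the blow-up of $\cY\times\Aa^1$ along $\cZ\times0$, with
exceptional divisor $E$. The map $\cW\to\Aa^1$ is proper. Since stabilizers
act trivially on the normal bundle of $\cZ\times 0$, the sector $\cW_g$ is
the blow-up of $\cY_g\times\Aa^1$ along $\cZ_g\times0$. We write $E_g$ for
its exceptional divisor.

Let $\CC^*$ scale $\Aa^1$, with tangent weight $t$ at the origin. There are
two fixed components in $\cW$.
\begin{enumerate}
\item The strict transform of $\cY\times0$. It is a copy of $\cY$, with
normal bundle $L^{-1}\otimes\CC_t$. On it $\cO(E)$ restricts to $L$.
\item The intersection of $E$ with the strict transform of $\cZ\times\Aa^1$.
It is a copy of $\cZ$, with normal bundle $\CC_t\oplus(L\otimes\CC_{-t})$.
On it $\cO(E)$ restricts to $\CC_t$.
\end{enumerate}
For (2), let $s$ be a local equation of $\cZ$ and $u$ the coordinate of
$\Aa^1$. Then $u$ and $s/u$ are normal coordinates, and $E=\{u=0\}$.

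The only complete invariant irreducible curves which are not pointwise fixed
are the fibers of $E\to\cZ$. Each joins the two fixed components.

\subsection{The degree bound}

\begin{proposition}\label{p:relation}
Let each of $\alpha_1,\dots,\alpha_n$ be ambient or primitive, and let $m$
of them be primitive. Suppose that $h\ge1$, $2h-2+n>0$, and
\[
e>2h-2+m .
\]
Then $\Omega^\cZ_{h,e}(\alpha_1,\dots,\alpha_n)$ is a linear combination of
pushforwards, by gluing and forgetful maps, of products of twisted classes
of $\cY$ and twisted classes of $\cZ$ of degree less than $e$.
\end{proposition}

\begin{proof}
\emph{Step 1: a polynomial class.}
We lift each insertion to an equivariant class $\tilde\alpha_i$ on the
corresponding sector of $\cW$. If $\alpha_i$ is the restriction of
$a_i\in H^*(\cY_g)$, let $\tilde\alpha_i$ be the pullback of $a_i$. If
$\alpha_i$ is primitive, pull it back to $E_g$ and push it forward to
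$\cW_g$. On the fixed copy of $\cZ$, the lift restricts to $\alpha_i$ in the
first case and to $t\alpha_i$ in the second.

Let $\mathcal M$ be the stack of genus $h$ stable maps to $\cW$, with $n$
markings in the given sectors, of degree $e$ with respect to $L$ and degree
$0$ with respect to $E$. A connected complete curve lies in one fiber over
$\Aa^1$. So there is a proper equivariant map
$\mathcal M\to\Mbar_{h,n}\times\Aa^1$. Push forward
$\prod_i\ev_i^*\tilde\alpha_i\cap[\mathcal M]^{vir}$ and apply Poincar\'e
duality. We obtain
\[
J(t)\in H^*_{\CC^*}(\Mbar_{h,n}\times\Aa^1)=H^*(\Mbar_{h,n})[t].
\]

The non-equivariant class $J(0)$ is determined by its restriction over
$\Aa^1\setminus0$. There $\cW$ is a product, and the trivial normal
direction contributes the dual Hodge bundle to the obstruction. The lifts of
primitive classes vanish there. Hence
\begin{equation}\label{e:J0}
J(0)=\begin{cases}
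(-1)^h\lambda_h\,\Omega^\cY_{h,e}(a_1,\dots,a_n)&\text{if }m=0,\\
0&\text{if }m>0.
\end{cases}
\end{equation}

\emph{Step 2: localization.}
All fixed maps lie over $0\in\Aa^1$, and this point has equivariant class
$t$. The virtual localization formula \cite{GP} therefore gives
\begin{equation}\label{e:loc}
t^{-1}J(t)=\sum_\Lambda C_\Lambda(t)
\quad\text{in } H^*(\Mbar_{h,n})[t,t^{-1}].
\end{equation}
Here $\Lambda$ runs over the usual decorated bipartite graphs. Their
vertices lie on $\cY$ or on $\cZ$, and their edges are covers of fibers
of $E$.

A $\cY$-vertex of degree $e_v$ has $E$-degree $e_v$. A $\cZ$-vertex has
$E$-degree $0$. An edge of covering degree $k$ has $L$-degree $0$ and
$E$-degree $-k$. Consequently
\begin{equation}\label{e:balance}
\sum_{v\text{ on }\cY}e_v=\sum_{\text{edges}}k,
\qquad \sum_{\text{all }v}e_v=e .
\end{equation}
Since $e>0$, there is exactly one graph $\Lambda_0$ without edges, and its
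vertex lies on $\cZ$.

\emph{Step 3: the graph without edges.}
From the normal bundle of $\cZ$ we read off
\[
C_{\Lambda_0}(t)=t^m\,\st_*\left(
\frac{\prod_i\ev_i^*\alpha_i\cap[\Mbar_{h,n}(\cZ,e)]^{vir}}
{e_{\CC^*}(R\pi_*\cO\otimes\CC_t)\;
 e_{\CC^*}(R\pi_*f^*L\otimes\CC_{-t})}\right).
\]
The two complexes have ranks $1-h$ and $e+1-h$. There is no correction from
orbifold points, because $L$ comes from the coarse space. Put
$w=2h-2+m-e$. Expanding in $t^{-1}$ gives
\begin{equation}\label{e:lead}
C_{\Lambda_0}(t)=(-1)^{e+1-h}\,t^{w}\,
\Omega^\cZ_{h,e}(\alpha_1,\dots,\alpha_n)+(\text{lower powers of }t).
\end{equation}

\emph{Step 4: the other graphs.}
Suppose that $\Lambda$ has an edge. By \eqref{e:balance}, every $\cZ$-vertex
has degree less than $e$.

Up to a finite map, the fixed locus is a fiber product, over inertia stacks,
of moduli spaces attached to the vertices and edges. Insert the K\"unneth
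decomposition of each diagonal, and expand each node-smoothing factor in
powers of the cotangent class at the vertex. The stabilized curve does not
depend on the moduli of the edges, so we may integrate over them. We may
likewise integrate over the vertices whose genus and valence are unstable.
This yields Laurent polynomials in $t$, together with Chen--Ruan insertions
at the flags of the other vertices.

At a remaining vertex, the inverse Euler class of the normal complex is a
Laurent polynomial in $t$. Its coefficients are polynomials in Hodge classes
and in the $\ch_k(R\pi_*f^*L^{\pm1})$. The map from the product of the
moduli spaces of curves at these vertices to $\Mbar_{h,n}$ is a composite of
forgetful and gluing maps. So every coefficient of $C_\Lambda(t)$ has the
form stated in the proposition.

\emph{Step 5: conclusion.}
By hypothesis $w<0$. Take the coefficient of $t^w$ in \eqref{e:loc}. On the
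left it is $J(0)$ if $w=-1$, and zero otherwise. The proposition now follows
from \eqref{e:J0}, \eqref{e:lead} and Step~4.
\end{proof}

\section{The role of the central charge}\label{s:charge}

Call an insertion \emph{basic} if it is homogeneous, is supported on one
sector, is ambient or primitive, and is not a multiple of the unit.

\begin{lemma}\label{l:dim}
Assume the hypotheses of Theorem~\ref{t:A}. Let $h\ge1$, and let
$\alpha_1,\dots,\alpha_n$ be basic, with $m$ of them primitive. Let $\delta$
be the dimension \eqref{e:dim} of
$\Omega^\cZ_{h,e}(\alpha_1,\dots,\alpha_n)$.
\begin{enumerate}
\item If $q\le1$, then $\delta\le0$.
\item If $q\ge1$ and $e\le2h-2+m$, then $\delta\le(3-\hat c)(h-1)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every basic insertion has $\deg\alpha_i\ge1$. In a twisted sector this is
the first inequality of \eqref{e:norel}. In the untwisted sector it holds
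because $N\ge5$. By \eqref{e:c1},
\[
\delta=(5-N)(h-1)+(q-1)e+\sum_i(1-\deg\alpha_i).
\]
If $q\le1$, no term is positive. This proves (1).

In case (2) we may replace $e$ by $2h-2+m$. Since
$5-N+2(q-1)=3-\hat c$, this gives
\[
\delta\le(3-\hat c)(h-1)
+\sum_{\alpha_i\text{ ambient}}(1-\deg\alpha_i)
+\sum_{\alpha_i\text{ primitive}}(q-\deg\alpha_i).
\]
For a primitive class in the sector $g$, equation \eqref{e:prim} gives
\[
q-\deg\alpha_i=1-\big(\age(g)+\tfrac12N_g-q\big).
\]
If $g\ne1$, this is at most $0$ by the second inequality of
\eqref{e:norel}. If $g=1$, it equals $1-\hat c/2<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
We use induction on $e$, for all $h$ and $n$ at once. Assume that all GW
classes of $\cZ$ of degree less than $e$ are tautological.

There is nothing to prove if $h=0$ or $(h,n)=(1,1)$. Otherwise, a class with
a unit insertion is pulled back by a forgetful map from a class with one
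insertion fewer. By multilinearity we may therefore assume that $h\ge1$ and
that all insertions are basic.

If $q\le1$ or $e\le2h-2+m$, then Lemma~\ref{l:dim} shows that the class is a
multiple of a point. This includes the case $e=0$. Otherwise
Proposition~\ref{p:relation} applies. The twisted classes of $\cY$ are
tautological by Theorem~\ref{t:known}(1) and Lemma~\ref{l:twisted}. Those of
$\cZ$ of degree less than $e$ are tautological by induction and the same
lemma.
\end{proof}

When $\hat c>3$, the argument determines the higher genus classes.

\begin{corollary}
In Theorem~\ref{t:A}, suppose that $q\ge1$ and $\hat c>3$. Then all GW
classes of $Z(Q)$ are determined recursively by its classes of genus at most
one and by the GW classes of the toric stack $\PP(G)$.
\end{corollary}

\begin{proof}
Consider a class with $h\ge2$ and basic insertions. If $e\le2h-2+m$, it
vanishes by Lemma~\ref{l:dim}(2). Otherwise Proposition~\ref{p:relation} and
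Lemma~\ref{l:twisted} express it through the genus zero theory, classes of
$\cY$, and classes of $\cZ$ of lower degree.
\end{proof}

\begin{remark}
The $\cY$-vertices in \eqref{e:loc} carry the equivariant theory of the total
space of $L^{-1}$. For Calabi--Yau pairs with $G\subset SL_N$, this is the
theory of $K_{\PP(G)}$ which enters \cite{LPS} through quantum Serre duality.
\end{remark}

\section{Two families treated by degeneration}\label{s:degen}

\subsection{At most two nontrivial weights}

\begin{lemma}\label{l:chimney}
Let $a$ and $b$ divide $d$, and let $r\ge2$. Then the lattice simplex
\[
P_r=\{u\in\RR_{\ge0}^{r}\mid au_1+bu_2+u_3+\dots+u_r\le d\}
\]
has a regular unimodular triangulation.
\end{lemma}

\begin{proof}
This holds for $P_2$, as it does for every lattice polygon. Suppose that a
lattice polytope $P$ has such a triangulation, and that $\ell$ is an integral
affine function which is non-negative on $P$. The chimney lemma
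\cite[Theorem~2.8]{HPPS} states that
$\{(u,v)\mid u\in P,\ 0\le v\le\ell(u)\}$ has one as well. The polytope
$P_{r+1}$ arises from $P_r$ in this way.
\end{proof}

\subsection{Surfaces}

\begin{proposition}\label{p:surface}
Let $Y$ be a smooth projective toric threefold. Let $X$ be a general member
of a base point free complete linear system on $Y$ whose polytope $P$ has
dimension three. Then $X$ is tautological.
\end{proposition}

\begin{proof}
Let $M$ be the character lattice. Choose generic strictly convex integer
heights $\nu$ on $P\cap M$. They induce a triangulation in which every
lattice point is a vertex. So every cell is \emph{empty}: its only lattice
points are its vertices. Consider
\[
F=\sum_{m\in P\cap M}a_m\,u^{\nu(m)}x^m
\]
with general coefficients $a_m$.

Resolve the base ideal of these monomials on $Y\times\Aa^1$ by a projective
toric modification with smooth total space, which is an isomorphism over
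$u\neq0$. By Bertini's theorem, the closure of $\{F=0\}$ is smooth and
transverse to all torus orbits. Its fiber over $u=0$ is supported on a
simple normal crossings divisor. Its general fiber is a deformation of $X$.

Complete this family over $\PP^1$ and apply semistable reduction
\cite{KKMS}. Near a point over $u=0$, the result is a toroidal modification
of the normalization of a base change $u=v^k$. We claim that all components
of its special fiber are birationally ruled.

The exceptional divisors of a toroidal modification are birationally ruled.
The normalized base change is again a hypersurface transverse to the orbits
of a toric variety. So each other component is birational to a hypersurface
in a three-dimensional torus. The Newton polytope of this hypersurface is a
cell of the triangulation, taken with respect to a sublattice of $M$. It is
therefore an empty simplex of dimension one, two or three.

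Such a simplex has lattice width one. This is clear in dimensions one and
two, and is White's theorem in dimension three \cite{Wh}. In suitable
coordinates the equation is thus $f_0(x,y)+zf_1(x,y)=0$, with $f_0$ and
$f_1$ nonzero and, by generality, coprime. This surface is rational, which
proves the claim.

The other strata are curves and points. The proposition follows from
Theorem~\ref{t:known}(2) and (4).
\end{proof}

\section{A proof of the conjecture for smooth weighted hypersurfaces}
\label{s:proof}

\begin{lemma}\label{l:fermat}
Suppose that $N\ge3$ and that $Z(Q)$ has trivial stabilizers. Then:
\begin{enumerate}
\item no element $\gamma\neq1$ of $\Gamma$ fixes two coordinates, and in
particular the weights are pairwise coprime;
\item each $c_j$ divides $d$, and $\sum_jx_j^{d/c_j}$ is $G$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Every coordinate line of $\PP(G)$ meets the ample divisor $Z(Q)$. This gives
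(1).

For (2), consider the $j$th coordinate point. If it is not on $Z(Q)$, then
$Q$ contains a power of $x_j$, which is $G$-invariant. If it is on $Z(Q)$,
then its stabilizer is trivial, so the character $x_j\colon\Gamma\to\CC^*$
is injective. This forces $\Gamma=\CC^*$ and $c_j=1$. In that case $x_j^d$
is invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
If $N\le3$, the target has dimension at most one. So let $N\ge4$.

The $G$-invariant polynomials of degree $d$ with an isolated critical point
form a connected family. By Lemma~\ref{l:fermat} and deformation invariance,
we may take $Q$ to be either the Fermat polynomial or a general member.

The same lemma shows that $|L|$ is base point free and that only the
coordinate points of $\PP(G)$ can have stabilizers. A general $Z(Q)$ misses
these points. It is therefore a general member of a base point free complete
linear system on a toric resolution of the coarse space of $\PP(G)$. If
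$N=4$, Proposition~\ref{p:surface} applies. Assume from now on that $N\ge5$.

Suppose that $q\le1$. There are no twisted sectors, and $\hat c\ge3$. The
estimate of Lemma~\ref{l:dim}(1) holds for each integral curve class
separately. So every class of positive genus with basic insertions is a
multiple of a point, and $Z(Q)$ is tautological.

Suppose that $q>1$. The group $G/\langle\jj\rangle$ acts freely on the Fano
manifold $X=\{Q=0\}\subset\PP(c_1,\dots,c_N)$. Since $\chi(\cO_X)=1$, this
group is trivial, and $Z(Q)=X$. The link of the singularity of $Q$ is
$(N-3)$-connected \cite{Mi} and is a principal circle bundle over $X$. Hence
$H_2(X,\ZZ)=\ZZ$, and an integral curve class is determined by its degree.
There are two cases.

If at most two weights exceed $1$, dehomogenize at a variable of weight $1$.
The Newton polytope becomes the simplex $P_{N-1}$ of Lemma~\ref{l:chimney},
and Theorem~\ref{t:known}(3) applies.

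If at least three weights exceed $1$, then each exponent $d/c_j$ is
divisible by two coprime integers greater than $1$. So $d/c_j\ge6$ for all
$j$, and
\[
\hat c=\sum_{j=1}^N\Big(1-\frac{2c_j}{d}\Big)\ge\frac{2N}{3}>3 .
\]
Condition \eqref{e:norel} is vacuous by Lemma~\ref{l:fermat}(1). The result
follows from Theorem~\ref{t:A}.
\end{proof}

\end{document}
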